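# A short proof of Pacienza's theorem on subvarieties of very general hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacienza proved that, on a very general hypersurface of large degree, a subvariety with $h^0(K-H)=0$ lies in the locus covered by lines. We give a short, self-contained proof. A dimension count for matrices of bounded rank replaces the integrability argument. One determinant estimate on the point–line flag variety replaces the study of bicontact loci. The proof needs weaker hypotheses than Pacienza's and also treats the twists $K-aH$ with $2\le a\le (d-4)/2$.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P^n$, $n\ge2$, be a very general hypersurface of degree $d$. It suffices that $X$ have an equation whose coefficients are algebraically independent over $\mathbb Q$. Let $Y\subset X$ be an irreducible subvariety of dimension $k$, let $\tilde Y\to Y$ be a projective desingularization, and let $H$ be the hyperplane class.

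**Theorem A** (Pacienza [P2, Theorem 1.1]). *Suppose that*
$$d-1\ge\max\Big\{\frac{7n-3k-3}{4},\ \frac{3n-k+1}{2}\Big\},\qquad \frac{d(d-3)}2\ge 2n-k-3 .$$
*If $h^0(K_{\tilde Y}-H)=0$, then $Y$ is contained in the union of the lines on $X$.*

We prove the following stronger statement.

**Theorem B.** *Let $a$ be an integer, and suppose that*
$$d-a\ge\frac{3n-k+1}{2},\qquad d\ge\max\{3,\,2a+4\}.$$
*If $h^0(K_{\tilde Y}-aH)=0$, then $Y$ is contained in the union of the lines on $X$.*

*Theorem B implies Theorem A.* Take $a=1$. We only have to check that $d\ge6$. The vanishing of $h^0$ excludes $k=0$. It also excludes $k=n-1$, since then $d\ge n+2$ and $K_X-H$ is effective. So $1\le k\le n-2$, which gives $2(d-1)\ge 2n+3\ge9$ and $d\ge 6$. ∎

For $n\ge6$ and $d\ge2n-2$, Theorem B applies with $a=1$ to every $k\ge1$, and $X$ contains no lines. This recovers Pacienza's corollary that all subvarieties of such an $X$ are of general type.

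### Previous work

The method goes back to Clemens, Ein [E] and Voisin [V].

- Twists $a\le0$ were treated by Clemens [C] and Clemens–Ran [CR]. The case $a=0$ was later improved by Abe [A].
- For $a=1$, the bound $d-1\ge(3n-k+1)/2$ was obtained by Ran [R] under a quadratic side condition. See also [CR, Theorem A.1].
- Bastianelli and Pacienza [BP, Theorem E] treat complete intersections. For hypersurfaces they prove the conclusion of Theorem B for $a\in\{0,1\}$, assuming $d-a\ge(3n-k+1)/2$ and $\binom{d+1}2-2ad\ge3n-k-1$.
- For curves, Coskun and Riedl [CoR] gave a simpler proof than Pacienza's, with the bound $d\ge(3n+2)/2$. It rests on a classification of "1-clustered" families of linear spaces.

The proofs for $a=1$ and arbitrary $k$ in [P2], [R] and [BP] have four stages.

1. Attach a line $\ell$ to a general point of $Y$.
2. Prove that an associated distribution is integrable and that $\ell$ is constant on its leaves. This is done by Lie bracket computations and the Frobenius theorem.
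3. Deduce that $\ell$ lies in $X$ or meets it in at most two points.
4. Construct smooth models of the resulting bicontact loci, compute their canonical classes, and run a positivity argument on them. There are separate cases according to the contact orders. In [BP] this stage also uses the Grassmannian technique of Riedl and Yang.

### What is new

We keep stage 1. It is reproved in §3 by a streamlined form of the argument of Clemens and Ran. Stages 2–4 are replaced by two short arguments.

- **A dimension count (§4).** Fix the point and its line $\ell$. Then the restriction to $\ell$ of the equation of $X$ moves in at most $a+1$ dimensions. As in [V] and [P2], we look at the normal derivatives of the equation along $\ell$. But we need only the codimension of a determinantal variety, and no integrability statement.
- **A determinant estimate (§5).** If $\ell\not\subset X$, this dimension bound directly yields a section of $K_{\tilde Y}-aH$. We never determine how $\ell$ meets $X$, so there are no bicontact loci and no cases.

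Since no classification of contact types is needed, the proof also works for $a\ge2$. To my knowledge, Theorem B is new in that range. For $a\le1$ its linear bound is the known one, and the contribution is the proof. No result of the papers above is used without proof.

## 2. Preliminaries

From now on we assume the hypotheses of Theorem B. Put
$$c=n-1-k,\qquad m=d-n-1-a .$$
The first inequality of Theorem B says exactly that
$$c\le 2m. \tag{1}$$

Let $S^j$ be the space of forms of degree $j$ on $\mathbb P^n$, and put $S=S^d$. For a point $x$ on a line $\ell$, we use the following spaces:

- $U_x\subset S^1$ and $M_x\subset S$ consist of the forms vanishing at $x$;
- $I_\ell\subset S$ consists of the forms vanishing on $\ell$, and has codimension $d+1$;
- $W_{x,\ell}=M_x/I_\ell$ is the $d$-dimensional space of degree $d$ forms on $\ell$ vanishing at $x$.

For a subspace $T\subset M_x$, we write $T|_\ell$ for its image in $W_{x,\ell}$.

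### 2.1. Determinants

Line bundles are written additively, and $C\le C'$ means that $C'-C$ has a nonzero section. We omit pullbacks from the notation.

**Lemma 1.** *On a smooth variety, let $\mathcal A\to\mathcal N$ be a generically surjective map from a vector bundle to a coherent sheaf of rank $r$. Let $C$ be a line bundle such that $(\bigwedge^r\mathcal A)(C)$ is globally generated. Then $\det\mathcal N+C\ge0$. In particular, if $\mathcal A(C')$ is globally generated, then $\det\mathcal N+rC'\ge0$.*

*Proof.* The torsion of $\mathcal N$ contributes an effective divisor to $\det\mathcal N$, so we may assume that $\mathcal N$ is torsion-free. The map $(\bigwedge^r\mathcal A)(C)\to(\det\mathcal N)(C)$ is nonzero, so some global section has nonzero image. ∎

### 2.2. Tautological bundles

Let $\Gamma$ be the variety of flags $(x,\ell)$. It has dimension $2n-1$. Let $E$ be the globally generated bundle on $\Gamma$ with fibre $H^0(\ell,\mathcal O(1))$, and let $L=\det E$ be the Plücker class. The spaces above are the fibres of bundles $\mathcal U,\mathcal M$ on $\mathbb P^n$ and $\mathcal I,\mathcal W$ on $\Gamma$. We have
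$$\det\mathcal M=-dH,\qquad \det\mathcal I=-\tbinom{d+1}2L,\qquad K_\Gamma=-nL-2H .$$
Indeed, $\mathcal M$ and $\mathcal I$ are the kernels of the surjections from $S\otimes\mathcal O$ onto $\mathcal O(dH)$ and $\operatorname{Sym}^dE$. The Grassmannian of lines has canonical class $-(n+1)L$, and the relative tangent bundle of $\Gamma$ over it is $2H-L$.

We need three positivity facts. The first two are standard in this subject [CR], [P1].

**(a)** *The bundle $\big(\bigwedge^r(\mathcal U^{\oplus m})\big)(mH)$ is globally generated for every $r$.*

It is a direct sum of $m$-fold tensor products of bundles $(\bigwedge^i\mathcal U)(H)$. Each of these is a quotient of $\bigwedge^{i+1}S^1\otimes\mathcal O$, by contraction with the point $x$.

**(b)** *The bundle $\mathcal I(L)$ is globally generated.*

Let $\mathcal I_1=\ker(S^1\otimes\mathcal O\to E)$. Contraction with the Plücker bivector of $\ell$ maps $\bigwedge^3S^1\otimes\mathcal O$ onto $\mathcal I_1(L)$. Multiplication maps $S^{d-1}\otimes\mathcal I_1$ onto $\mathcal I$.

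**(c)** *The bundle $\mathcal W^\vee(dL-H)$ is globally generated.*

The kernel of the evaluation $E\to\mathcal O(H)$ is $L-H$, so $\mathcal W=(\operatorname{Sym}^{d-1}E)(L-H)$. Since $E^\vee\cong E(-L)$, we get $\mathcal W^\vee(dL-H)\cong\operatorname{Sym}^{d-1}E$.

### 2.3. The family

Let $G=GL_{n+1}$. The following reduction is standard, and we include its proof for completeness.

**Lemma 2.** *There are a smooth projective morphism $\mathcal Y\to B$ of smooth irreducible $G$-varieties with connected fibres $Y_b$, an étale map $B\to S$, $b\mapsto F_b$, and a morphism $p:\mathcal Y\to\mathbb P^n$, all $G$-equivariant, such that:*

- *$p(Y_b)\subset\{F_b=0\}$ and $h^0(K_{Y_b}-aH)=0$ for every $b$;*
- *one of the maps $Y_b\to\{F_b=0\}$ is $\tilde Y\to X$.*

*Proof.* Let $F_0$ be an equation of $X$ with algebraically independent coefficients. The morphism $\tilde Y\to X$ is defined over a finitely generated $\overline{\mathbb Q}$-subalgebra $A\subset\mathbb C$ containing these coefficients. Their independence means that $\operatorname{Spec}A\to S_{\overline{\mathbb Q}}$ is dominant. After inverting an element of $A$, this map is smooth, and the model of $\tilde Y$ is smooth and projective with geometrically connected fibres. Extend scalars from $\overline{\mathbb Q}$ to $\mathbb C$. We get a family $\mathcal Y_0\to B_0$, with $B_0\to S$ smooth, whose fibre at some point $b_0$ is $\tilde Y\to X$.

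Since $X$ is smooth, the partial derivatives of $F_0$ form a regular sequence of forms of degree $d-1\ge2$. They therefore have no linear syzygy, so the infinitesimal action $\operatorname{Lie}G\to S$ at $F_0$ is injective. Choose a smooth irreducible locally closed $\Sigma\subset B_0$ through $b_0$ such that $T_{b_0}\Sigma$ maps isomorphically onto a complement of the image of $\operatorname{Lie}G$. Then the map $G\times\Sigma\to S$, $(g,b)\mapsto gF_b$, is étale at $(1,b_0)$.

After shrinking $\Sigma$, this map is étale everywhere, and by semicontinuity $h^0(K_{Y_b}-aH)=0$ on $\Sigma$. Take $B=G\times\Sigma$ and $\mathcal Y=G\times(\mathcal Y_0|_\Sigma)$, and define $p$ by equivariance. ∎

Write $F:\mathcal Y\to S$, $y\mapsto F_y$, for the composite map. The kernel of $dF$ is the tangent space to the fibre $Y_b$. Let $\mathcal Y^\circ$ be the dense invariant open set where $p$ is an immersion on the fibres. For $y\in\mathcal Y^\circ$, the map $dF$ is injective on $\ker dp_y$. Put
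$$T_y=dF(\ker dp_y)\subset S .$$

Differentiating $F_y(p(y))=0$ gives $T_y\subset M_{p(y)}$. An equivariant map to a homogeneous space is a submersion, so $\dim T_y=\dim S+k-n$. Thus **$T_y$ has codimension $c$ in $M_{p(y)}$.**

## 3. The line attached to a point

This section follows the idea of Voisin [V], in the form given by Clemens [C] and Clemens–Ran [CR].

**Proposition 3.** *For each $y\in\mathcal Y^\circ$ there is exactly one line $\ell$ through $p(y)$ such that*
$$\dim T_y|_\ell\le d-m-1. \tag{2}$$

*Proof.* Write $x=p(y)$, $U=U_x$, $M=M_x$ and $T=T_y$. For a tuple $P=(P_1,\dots,P_j)$ of forms of degree $d-1$, put
$$T(P)=T+P_1U+\dots+P_jU.$$
We first show that
$$T(P)\ne M\quad\text{for every tuple of length at most } m. \tag{3}$$

It suffices to treat length $m$. On the fibre $Y_b$ through $y$, the map $dF$ embeds $\mathcal T=(\ker dp)|_{Y_b}$ as a subsheaf of $\mathcal M$. Since $p$ is a submersion and $Y_b$ has trivial normal bundle, $K_{Y_b}=-(n+1)H-\det\mathcal T$. Equivalently,
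$$K_{Y_b}-aH=\det(\mathcal M/\mathcal T)+mH .$$
If $T(P)=M$, then multiplication by the $P_i$ gives a generically surjective map $\mathcal U^{\oplus m}\to\mathcal M/\mathcal T$. Lemma 1 and (a) then give $K_{Y_b}-aH\ge0$, a contradiction. This proves (3).

The rest is linear algebra. Note that $I_\ell+I_{\ell'}=M$ for distinct lines $\ell,\ell'$ through $x$.

*Construction of the line.* Let $r_j$ be the largest dimension of $T(P)$ over tuples of length $j$. By (1) and (3), $r_m-r_0\le c-1<2m$. So we can fix $j$ with $0\le j<m$ and $r_{j+1}\le r_j+1$. Call a $j$-tuple $P$ *good* if $\dim T(P)=r_j$. This is a nonempty open condition.

For good $P$, every multiplication map
$$U\longrightarrow M/T(P),\qquad u\mapsto Qu\qquad(Q\in S^{d-1})$$
has rank at most one. The images span the target, but by (3) no single map is surjective. Hence two of these maps have distinct nonzero images. They have the same kernel, since otherwise their sum would have rank two. Every other nonzero map has this kernel too, because its image differs from one of the two.

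The common kernel is a hyperplane in $U$. It defines a line $\ell_P$ through $x$ with $I_{\ell_P}\subset T(P)$.

*Independence of $P$.* If good tuples $P,P'$ differ in one entry, then $T(P)+T(P')\ne M$ by (3), so $\ell_P=\ell_{P'}$. Any good $P$ can be changed into a general tuple $P''$ one entry at a time through good tuples. Indeed, goodness of each intermediate tuple is an open condition on $P''$, and it holds for $P''=P$. So $\ell=\ell_P$ does not depend on $P$.

*The inequality.* Condition (2) says that $\dim M/(T+I_\ell)\ge m+1$. Suppose that it fails, and choose $u\in U$ not vanishing on $\ell$. Since $M=I_\ell+S^{d-1}u$, the quotient $M/(T+I_\ell)$ is spanned by $P_1u,\dots,P_mu$ for general $P_1,\dots,P_m$. Also $I_\ell\subset T(P_1,\dots,P_j)$. Hence $T(P_1,\dots,P_m)=M$, contradicting (3).

*Uniqueness.* Two distinct lines satisfying (2) would give two subspaces that span $M/T$, each of codimension at least $m+1$. Then $c\ge2m+2$, contradicting (1). ∎

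The pairs $(y,\ell)$ with $p(y)\in\ell$ that satisfy (2) form a closed set. It maps properly and bijectively onto the smooth variety $\mathcal Y^\circ$, hence isomorphically by Zariski's main theorem. We obtain a morphism
$$\psi:\mathcal Y^\circ\to\Gamma,\qquad y\mapsto(p(y),\ell_y).$$
It is equivariant by uniqueness, and therefore a submersion. Put
$$T'_y=dF(\ker d\psi_y)\subset T_y .$$
This space has dimension $\dim S+k-(2n-1)=\dim S-n-c$.

For general $y$, define
$$\rho=\dim T'_y|_{\ell_y},\qquad e=\dim I_{\ell_y}/(T'_y\cap I_{\ell_y}).$$
Counting dimensions and using (1), we get
$$e=n+c+\rho-d-1\le m-1+(\rho-a-1). \tag{4}$$

## 4. The dimension count

**Proposition 4.** *We have $\rho\le a+1$ and $e\le m-1$.*

*Proof.* By (4), it suffices to prove the first inequality. Suppose that $t=\rho-a-1\ge1$.

Take a general $y_0\in\mathcal Y^\circ$, and write $\psi(y_0)=(x,\ell)$ and $W=W_{x,\ell}$. Consider the map
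$$\psi^{-1}(x,\ell)\longrightarrow W,\qquad y\mapsto F_y|_\ell .$$
Its differential at $y$ has image $T'_y|_\ell$, so it has constant rank $\rho$ near $y_0$. Let $Z$ be a small analytic neighbourhood of $y_0$ in its fibre under this map.

By the constant rank theorem, $Z$ is a manifold, and the subspace $R=T'_y|_\ell\subset W$ is the same for all $y\in Z$. Indeed, $R$ is the tangent space at $F_{y_0}|_\ell$ to the local image of the map. Moreover, $F$ immerses $Z$ in the affine space $F_{y_0}+I_\ell$ with tangent spaces $T'_y\cap I_\ell$. So $F(Z)$ has **codimension $e$** in that affine space.

Choose coordinates with $x=[1:0:\dots:0]$ and $\ell=\{z_2=\dots=z_n=0\}$. Consider the affine map
$$\theta:F_{y_0}+I_\ell\longrightarrow (W/R)^{n-1},\qquad 
\Phi\longmapsto\Big(z_1\frac{\partial\Phi}{\partial z_i}\Big|_\ell \bmod R\Big)_{i=2,\dots,n}.$$
It is surjective, because adding $\sum_{i\ge2} z_iQ_i(z_0,z_1)$ to $\Phi$ adds $(z_1Q_i)_i$ to its value. We view the target as the space of $(n-1)\times(d-\rho)$ matrices.

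Let $y\in Z$. The vector field $z_1\partial/\partial z_i$ generates a subgroup of $G$ that fixes $x$. By equivariance, $z_1\,\partial F_y/\partial z_i\in T_y$. So the rows of $\theta(F_y)$ lie in $(T_y|_\ell)/R$, and (2) gives
$$\operatorname{rank}\theta(F_y)\le (d-\rho)-(m+1)=(n-1)-t .$$

For $0\le r\le\min(\alpha,\beta)$, the $\alpha\times\beta$ matrices of rank at most $r$ have codimension $(\alpha-r)(\beta-r)$. Since $\theta$ is affine and surjective, $F(Z)$ lies in a subvariety of **codimension $t(m+1)$**. Together with (4), this gives
$$t(m+1)\le e\le m-1+t .$$
Thus $tm\le m-1$, which is impossible for $t\ge1$ and $m\ge0$. ∎

## 5. Proof of Theorem B

As $\mathcal Y$ is smooth and $\Gamma$ is projective, $\psi$ extends to an invariant open set whose complement has codimension at least two. The extension is equivariant, so it is still a submersion.

Take a general fibre $Y_b$. It meets this complement in codimension at least two. We delete the intersection, which does not change $H^0(K_{Y_b}-aH)$, and work on the remaining open part of $Y_b$.

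The restrictions $F_b|_{\ell_y}$ form a section of $\mathcal W$. **Suppose that this section is nonzero.** It then gives a generically surjective map $\mathcal W^\vee\to\mathcal O$. By Lemma 1 and (c),
$$dL-H\ge0. \tag{5}$$

Let $\mathcal T'=(\ker d\psi)|_{Y_b}$, which $dF$ embeds as a subsheaf of $\mathcal M$. Since $\psi$ is a submersion,
$$K_{Y_b}=K_\Gamma-\det\mathcal T'=-nL-2H-\det\mathcal T'.$$
Let $\mathcal R$ be the image of $\mathcal T'$ in $\mathcal W=\mathcal M/\mathcal I$, and let $\mathcal Q=\mathcal I/(\mathcal T'\cap\mathcal I)$. These sheaves have ranks $\rho$ and $e$, and
$$\det\mathcal T'=\det\mathcal R+\det\mathcal I-\det\mathcal Q .$$

Apply Lemma 1 to $\mathcal I\to\mathcal Q$ using (b), and to $\mathcal W^\vee\to\mathcal R^\vee$ using (c). Note that $\det\mathcal R^\vee=-\det\mathcal R$, because $\mathcal R$ is torsion-free. With Proposition 4, (5) and $L\ge0$, we get
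$$\det\mathcal Q\ge-eL\ge-(m-1)L,\qquad \det\mathcal R\le\rho\,(dL-H)\le(a+2)(dL-H).$$
Since $n+m-1=d-a-2$, it follows that
$$
\begin{aligned}
K_{Y_b}&\ \ge\ -nL-2H-(a+2)(dL-H)+\tbinom{d+1}2L-(m-1)L\\[2pt]
&\ =\ aH+\frac{(d-1)(d-2a-4)}{2}\,L\ \ge\ aH .
\end{aligned}
$$
This contradicts $h^0(K_{Y_b}-aH)=0$.

Hence $\ell_y\subset\{F_y=0\}$ for general $y\in\mathcal Y$. The set of $y$ such that $p(y)$ lies on a line contained in $\{F_y=0\}$ is closed, because the Grassmannian is projective. It is therefore all of $\mathcal Y$. In particular it contains the fibre $\tilde Y$, so $Y$ lies in the union of the lines on $X$. ∎
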